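\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\EPP}{Erd\H{o}s-P\'osa property}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Short proofs for the edge-Erd\H{o}s-P\'osa property of Ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steck and Ulmer showed that the edge-\EPP{} holds for the ladder with
$3$~rungs and for the house graph, and that it fails for ladders with at
least $14$~rungs. We give short proofs of these results. Our counterexample
already works for $6$~rungs, and thereby refutes a conjecture on minors of
the condensed wall.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a graph has no $k$ edge-disjoint subgraphs with an $H$ minor.
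Can all of its $H$ minors be destroyed by deleting a number of edges that is
bounded in terms of $H$ and $k$? If the answer is always yes, then $H$ is
said to have the \emph{edge-\EPP}.

The corresponding question for vertices was answered for cycles by Erd\H{o}s
and P\'osa~\cite{EP65}, and in general by Robertson and Seymour~\cite{RS86}:
there the answer is yes precisely when $H$ is planar. For edges, planarity
remains necessary~\cite{RT17} but is no longer sufficient. The first planar
counterexamples, found by Bruhn, Heinlein and Joos~\cite{BHJ21}, include all
ladders with at least $71$~rungs. Bruhn and Steck~\cite{BS23a,BS23b} later
treated large walls and subcubic graphs of large treewidth.

On the positive side, the property holds for cycles of any
length~\cite{BHJ19}, for $K_4$~\cite{BH21} and for two vertices joined by
any number of parallel edges~\cite{RST16}. Steck and Ulmer added the
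following graphs to this list.

\begin{theorem}[Steck and Ulmer~\cite{SU}]\label{thm:small}
The ladder with $3$~rungs and the house graph both have the edge-\EPP, with
hitting sets of size $O(k^3\log k)$.
\end{theorem}

Their proof, the only one we are aware of, combines a packing theorem for
trees through prescribed vertices, a characterisation of the $2$-connected
graphs without a ladder, an analysis of an extremal tree, and a final
analysis of the blocks that remain. Our main purpose is to give a proof that
needs none of these. It consists of three short lemmas and a greedy
selection, and it treats both graphs at once. Its only external ingredient
is the vertex version of the property, on which~\cite{SU} relies as well.
For the ladder we obtain the same order of magnitude as~\cite{SU}; for the
house, the bound given there is smaller by a factor of~$k$.

Steck and Ulmer also lowered the number of rungs in the negative result from
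$71$ to $14$, by a long case analysis. A different construction makes that
analysis unnecessary and gives more.

\begin{theorem}\label{thm:long}
For every $\ell\ge 6$, the edge-\EPP{} fails for the ladder with
$\ell$~rungs.
\end{theorem}

The earlier counterexamples are all built around the \emph{condensed wall}
of~\cite{BHJ21}. This motivated the following conjecture, which is stated
in~\cite{SU} and attributed there to Bruhn, Heinlein and Joos.

\begin{conjecture}\label{conj}
Every planar minor of a condensed wall has the edge-\EPP.
\end{conjecture}

The ladder with $6$~rungs is such a minor (Proposition~\ref{prop:wall}), so
Theorem~\ref{thm:long} shows that the conjecture is false. Among ladders,
only those with $4$ or $5$~rungs are left undecided. More background can be
found in the survey~\cite{RT17}.

Section~\ref{sec:def} fixes the terminology. Theorem~\ref{thm:long} is
proved in Section~\ref{sec:long} and Theorem~\ref{thm:small} in
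Section~\ref{sec:small}; these two sections can be read independently.
Section~\ref{sec:disc} returns to the conjecture and to the open cases.

\section{Definitions}\label{sec:def}

Graphs are finite and simple, and $k$ is a positive integer. We write $|P|$
for the number of edges of a path $P$. If $P$ is a path or a tree, then
$xPy$ is the path in $P$ from $x$ to $y$.

A graph $H$ has the \emph{edge-\EPP} if there is a function $f$ such that,
for every $k$, every graph $G$ has $k$ edge-disjoint subgraphs with an $H$
minor or a set $X$ of at most $f(k)$ edges such that $G-X$ has no $H$ minor.
Such a set $X$ is a \emph{hitting set}. The graphs $H$ in our theorems have
maximum degree~$3$, so having an $H$ minor is the same as containing a
subdivision of~$H$.

The \emph{ladder with $\ell$ rungs} consists of two disjoint paths
$u_1\ldots u_\ell$ and $v_1\ldots v_\ell$, its \emph{stringers}, and the
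\emph{rungs} $u_1v_1,\ldots,u_\ell v_\ell$. Its \emph{cells} are the
$\ell-1$ cycles $u_iu_{i+1}v_{i+1}v_iu_i$. An \emph{$\ell$-ladder} is a
subdivision of this graph, and inherits its stringers, rungs and cells.
Consecutive cells share a rung, and any other two cells are disjoint. In
particular, no vertex lies in more than two cells. The \emph{house graph} is
a $5$-cycle with one chord.

A \emph{theta} is the union of three internally disjoint paths, its
\emph{strands}, with the same two ends. A path is \emph{long} if it has at
least three edges. The $3$-ladders are exactly the thetas with at least two
long strands. The subdivisions of the house graph are exactly the thetas
with at least one long strand.

For $Z\subseteq V(G)$, a \emph{$Z$-bridge} of $G$ is a subgraph formed
either by a single edge with both ends in $Z$, or by a component of $G-Z$
together with all edges from that component to $Z$. Every edge of $G$ lies
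in exactly one $Z$-bridge.

\section{Long Ladders}\label{sec:long}

Fix $\ell\ge6$ and $r\ge1$, and put $t=\lceil \ell/2\rceil-2$. Then $t\ge1$
and
\begin{equation}\label{eq:t}
\ell\ge t+5,\qquad 2t+3\le \ell\le 2t+4 .
\end{equation}
With $n=2r+2$, we build a graph $G^*$ as follows.
\begin{itemize}
\item Start with a cycle $z_0z_1\ldots z_n$, where $z_n=z_0$. Its vertices
are the \emph{poles} and its edges are the \emph{jump-edges}.
\item Let $\Lambda$ arise from the ladder with $t+1$ rungs by subdividing
the last rung with vertices $p_1,\ldots,p_{2r}$, in this order. Add disjoint
copies $\Lambda_1,\ldots,\Lambda_n$ of $\Lambda$.
\item In each $\Lambda_i$, join $p_1,p_3,\ldots,p_{2r-1}$ to $z_{i-1}$ and
join $p_2,p_4,\ldots,p_{2r}$ to $z_i$.
\end{itemize}
The \emph{layer} $B_i$ is the subgraph induced by
$V(\Lambda_i)\cup\{z_{i-1},z_i\}$; see Figure~\ref{fig:layer}. The layers
partition the edges of $G^*$. A \emph{crossing} of $B_i$ is a
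$z_{i-1}$--$z_i$ path in $B_i$.

Each layer has $r$ edge-disjoint crossings $z_{i-1}p_{2j-1}p_{2j}z_i$. On
the other hand, no vertex of $\Lambda_i$ is adjacent to two poles, so
\begin{equation}\label{eq:block}
\text{\emph{every crossing of $B_i$ uses the edge $z_{i-1}z_i$ or an edge of
$\Lambda_i$.}}
\end{equation}
This mechanism is taken from the layers of the condensed wall of Bruhn,
Heinlein and Joos~\cite{BHJ21}. There, the paths $p_1\ldots p_{2r}$ of all
layers are attached to two common vertices. Here each of them lies in a
ladder of its own, and the layers are closed up into a ring.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9,
 vx/.style={circle,draw,thick,fill=white,inner sep=0pt,minimum size=1.8mm}]
\foreach \j in {3,5} \draw[gray] (2.5,1.5)--(\j,0);
\foreach \j in {4,6} \draw[gray] (4.5,1.5)--(\j,0);
\draw[very thick] (0,0) rectangle (7,-1);
\draw[very thick] (1,0)--(2.5,1.5)--(4.5,1.5)--(2,0);
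\foreach \j in {1,...,6} \node[vx,label=below:$p_{\j}$] at (\j,0) {};
\node[vx] at (0,0) {}; \node[vx] at (7,0) {};
\node[vx] at (0,-1) {}; \node[vx] at (7,-1) {};
\node[vx,label=above:$z_{i-1}$] at (2.5,1.5) {};
\node[vx,label=above:$z_i$] at (4.5,1.5) {};
\node at (7.5,-0.5) {$\Lambda_i$};
\end{tikzpicture}
\caption{A layer for $\ell=6$ and $r=3$. The thick edges form one half of a
$6$-ladder.}\label{fig:layer}
\end{figure}

\subsection{Finding one ladder}

\begin{lemma}\label{lem:one}
If $X$ is a set of fewer than $r$ edges, then $G^*-X$ contains an
$\ell$-ladder.
\end{lemma}

\begin{proof}
Two of the $r+1$ layers of even index, say $B_i$ and $B_j$, contain no edge
of $X$. Regard $\Lambda_i$ as a $(t+1)$-ladder with last rung $p_1p_2$.
Adding the path $p_1z_{i-1}z_ip_2$ turns it into a $(t+2)$-ladder whose last
rung is the jump-edge. Do the same in $B_j$. Every other layer has a
crossing that avoids $X$. These crossings form two disjoint paths, from
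$z_i$ to $z_{j-1}$ and from $z_j$ to $z_{i-1}$, which join the two ladders
into a $(2t+4)$-ladder. By~\eqref{eq:t}, it contains an $\ell$-ladder.
\end{proof}

\subsection{Excluding two ladders}

\begin{lemma}\label{lem:two}
Every $\ell$-ladder $L$ in $G^*$ contains a crossing of every layer.
Moreover, for some $i$ it contains both $\Lambda_i$ and the edge
$z_{i-1}z_i$.
\end{lemma}

\begin{proof}
The cycle space of $\Lambda_i$ has dimension $t$, and each edge of
$\Lambda_i$ lies on a cycle of $\Lambda_i$. The cells of $L$ are linearly
independent, as each has an edge that lies in no other cell. Hence
\begin{equation}\label{eq:fill}
\text{\emph{if $t$ cells of $L$ lie in $\Lambda_i$, then their union is
$\Lambda_i$.}}
\end{equation}

Suppose that $L\subseteq B_i$ for some $i$. At most four cells contain a
pole, so at least $\ell-5\ge t$ cells lie in $\Lambda_i$.
By~\eqref{eq:fill}, $\Lambda_i$ is the union of $t$ cells, and these are
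consecutive because $\Lambda_i$ is connected. Thus $\ell-t-1\ge4$ rungs of
$L$ are disjoint from $\Lambda_i$. This is impossible, since $B_i$ has only
two further vertices.

So $L$ lies in no single layer. As consecutive cells share an edge, some
cell $Q$ lies in no single layer either. Such a cycle runs once around the
ring: it consists of one crossing of each layer. This proves the first
statement.

There are $\ell-2\ge2t+1$ other cells, so at least $t+1$ of them lie on the
same side of $Q$ in $L$. Hence there are $t$ consecutive cells that are
disjoint from $Q$. Their union is connected and contains no pole, so it lies
in some $\Lambda_i$, and by~\eqref{eq:fill} it equals $\Lambda_i$. Since $Q$
avoids $\Lambda_i$, it crosses $B_i$ along $z_{i-1}z_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:long}}

\begin{proof}
By Lemma~\ref{lem:two} and~\eqref{eq:block}, any two $\ell$-ladders in $G^*$
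share an edge. By Lemma~\ref{lem:one}, every hitting set has at least $r$
edges. Since $r$ was arbitrary, no value of $f(2)$ is large enough.
\end{proof}

\section{Small Ladder}\label{sec:small}

Put $h=2$ for the ladder with $3$~rungs and $h=1$ for the house graph. Call
a theta \emph{large} if at least $h$ of its strands are long. The large
thetas are the subgraphs that we have to pack or hit.

By the vertex version of the property, it suffices to hit the large thetas
through one vertex $v$; a reduction to a single vertex is also the starting
point of~\cite{BH21,SU}. Two vertices with many common neighbours behave as
if they were joined by a path of length~$2$ that may be used any number of
times. We grow a maximal tree $T$ of such paths from $v$. Then we show that
a large theta can always be made from $T$ and at most three of the bridges
attached to it, and that these bridges can be cut off with few edges.

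Formally, let $Z$ be a non-empty set of vertices of a graph $G$. A
\emph{skeleton} on $Z$ is obtained from an arbitrary tree with vertex set
$Z$, not necessarily a subgraph of $G$, by subdividing each edge once with a
new vertex outside $G$. Thus distinct vertices of $Z$ have distance at
least~$2$ in a skeleton. Given a skeleton $T$, we call a subgraph $J$ of $G$
\emph{useful} if $J\cup T$ contains a large theta.

\subsection{Useful Techniques}

The following theorem is the only result that we quote. Robertson and
Seymour~\cite{RS86} proved it with a larger bound, which is enough if one
does not care about the size of the hitting set.

\begin{theorem}[Cames van Batenburg, Huynh, Joret and
Raymond~\cite{CHJR19}]\label{thm:vertex}
For every planar graph $H$ there is a constant $\gamma$ such that, for every
$k$, every graph has $k$ vertex-disjoint subgraphs with an $H$ minor or a
set of at most $\gamma k\log(k+1)$ vertices whose deletion leaves no $H$
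minor.
\end{theorem}

Call a pair of distinct vertices \emph{heavy} if they have at least $26k$
common neighbours. The next lemma allows us to add connections between such
vertices, much as one does for treewidth~\cite{Bod96}. The first observation
in its proof is from~\cite{SU}.

\begin{lemma}\label{lem:heavy}
Let $x,y$ be a heavy pair in $G$, and let $G'$ arise from $G$ by adding a
new vertex $m$ and the edges $mx$ and $my$. If $G$ has no $k$ edge-disjoint
large thetas, then neither has $G'$.
\end{lemma}

\begin{proof}
If a path in $G-x$ contains five neighbours of $x$, then joining $x$ to the
first, third and fifth of them gives a theta with two long strands. Hence
every path in $G-x$ contains fewer than $5k$ neighbours of $x$.

Suppose that $L_1,\ldots,L_k$ are edge-disjoint large thetas in $G'$. One of
them, say $L_1$, contains the path $xmy$, and the others lie in $G$. As
$L_1-\{x,m\}$ is a union of at most four paths, it contains fewer than $20k$
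neighbours of $x$. The thetas $L_2,\ldots,L_k$ together have fewer than $6k$
edges incident with $x$ or $y$. So $x$ and $y$ have a common neighbour $m'$
in $G$ that is not on $L_1$ and for which $m'x$ and $m'y$ are unused.
Replacing $m$ by $m'$ gives $k$ edge-disjoint large thetas in $G$, a
contradiction.
\end{proof}

\subsection{Trees}

In this subsection and the next, $T$ is a skeleton on a set
$Z\subseteq V(G)$.

Let $F$ be a forest in $G-Z$ with a root in each component. Write $p(a)$ for
the parent of $a\in V(F)$, with $p(a)=a$ if $a$ is a root. The \emph{type}
of an edge $az$ of $G$ with $a\in V(F)$ and $z\in Z$ is the pair $(p(a),z)$.
Counting types replaces the counting of pre-leaves in~\cite{SU}. The idea of
splitting a tree into edge-disjoint subtrees with a few marked vertices each
is used in~\cite{RST16} and in~\cite{SU}.

\begin{lemma}\label{lem:types}
If $F$ has $c$ components and at least $12k+6c$ types occur, then $G$ has
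$k$ edge-disjoint useful subgraphs.
\end{lemma}

\begin{proof}
Choose one edge of each type. Among these, keep $4k+2c$ edges whose ends in
$F$ all have the same depth modulo~$3$. Represent each kept edge $az$ by a
new, \emph{marked} leaf attached to $F$ at $a$.

As long as some component has at least three marked leaves, take a deepest
vertex $s$ with at least three marked leaves below it. The subtree at each
child of $s$ contains at most two marked leaves, so some of these subtrees
together contain three or four. Record the tree that they form with $s$, and
delete them, keeping~$s$. Each round removes at most four marked leaves, and
at most $2c$ remain at the end. So we record at least $k$ trees. They
represent edge-disjoint subgraphs of $G$, and we claim that these are useful.

Take three marked leaves of a recorded tree, representing edges $a_1z_1$,
$a_2z_2$ and $a_3z_3$. The vertices $z_i\in Z$ need not be distinct. Let
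$w\in V(F)$ be the vertex at which the paths between the three leaves meet.
Likewise, let $m$ be the vertex of $T$ for which the three paths $z_iTm$
pairwise meet only in $m$. Then $m\in Z$, since $m$ is one of the $z_i$ or
has degree at least~$3$ in $T$. The three paths $wFa_iz_iTm$ form a theta.

Suppose that two of its strands, say the first two, have length at most~$2$.
Then $z_1=m=z_2$, because distinct vertices of $Z$ have distance at
least~$2$ in $T$. Also, $a_1$ and $a_2$ have distance at most~$2$ in $F$.
Their depths agree modulo~$3$ and are therefore equal, which gives
$p(a_1)=p(a_2)$. So two kept edges have the same type, a contradiction.
Hence the theta is large.
\end{proof}

\subsection{Ladders (or Houses) in Three Bridges}

\begin{lemma}\label{lem:three}
If a union of $Z$-bridges of $G$ is useful, then so is the union of at most
three of them.
\end{lemma}

\begin{proof}
In the union of $T$ and the given bridges, choose a large theta $L$ with as
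few edges outside $T$ as possible. If each strand has edges in at most one
bridge, we are done. So let $P$ be a strand, with ends $x$ and $y$, that has
edges in two different bridges. Between these edges $P$ passes through a
vertex of $Z$. Let $U$ be the component of $P\cap T$ containing this vertex.
Then $U$ is a possibly trivial path in the interior of $P$, and the two
edges of $L$ that leave $U$ are not in $T$.

The graph $L-V(U)$ is connected. If it is disjoint from $T$, then all edges
of $L$ outside $T$ lie in one bridge, contrary to the choice of $P$. So $T$
contains a path $Q$ from a vertex $u$ of $U$ to a vertex $w$ of $L-V(U)$
with no inner vertex on $L$. No edge of $Q$ lies in $L$. A vertex of $T-Z$
has degree~$2$ in $G\cup T$, so if it lies on $L$, then so do both of its
edges. Hence $u,w\in Z$, and thus $|Q|\ge2$.

If $w$ lies on $P$, replace $uPw$ by $Q$. The new strand is long, as $u$ is
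an inner vertex of $P$. We obtain a large theta with fewer edges outside
$T$, a contradiction.

So $w$ is an inner vertex of a second strand $R$. Let $S$ be the third
strand, and consider the two thetas with strands
\[
xPuQw,\quad xRw,\quad xSyRw
\qquad\text{and}\qquad
yPuQw,\quad yRw,\quad ySxRw .
\]
Each omits one of the two edges leaving $U$, and so has fewer edges outside
$T$ than $L$. In each, the first strand is long. This is a contradiction if
$h=1$. If $h=2$, then $R$ or $S$ is long, and therefore
\[
|xSyRw|+|ySxRw|=|R|+2|S|\ge5 .
\]
Thus one of the two thetas has a second long strand, again a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

We first put the three lemmas together for a single vertex.

\begin{lemma}\label{lem:local}
Let $G$ be a graph without $k$ edge-disjoint large thetas, and let
$v\in V(G)$. Then there is a set of at most $780k^2$ edges that meets every
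large theta through~$v$.
\end{lemma}

\begin{proof}
Consider the auxiliary graph on $V(G)$ whose edges are the heavy pairs. Let
$Z$ be the vertex set of its component containing $v$, and let $T$ be the
skeleton obtained from a spanning tree of this component. Let
$T_1,\ldots,T_k$ be copies of $T$ that agree on $Z$ and each have their own
new subdividing vertices. By repeated use of Lemma~\ref{lem:heavy}, the
graph $G\cup T_1\cup\ldots\cup T_k$ has no $k$ edge-disjoint large thetas.
Since each useful subgraph can be given its own copy of $T$,
\begin{equation}\label{eq:useful}
\text{\emph{$G$ has no $k$ edge-disjoint useful subgraphs.}}
\end{equation}

We now select $Z$-bridges greedily. As long as the union of the unselected
bridges is useful, use Lemma~\ref{lem:three} to select at most three of them
whose union is useful. By~\eqref{eq:useful}, this stops after fewer than $k$
rounds, with $b<3k$ bridges selected. Let $X$ consist of those edges of
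selected bridges that have an end in~$Z$. A theta through $v$ in $G-X$ is
connected and meets $Z$, so it lies in the union of the unselected bridges.
As this union is not useful, $X$ meets every large theta through $v$.

It remains to bound $|X|$. Suppose that $c$ of the selected bridges come
from components of $G-Z$; the other $b-c$ are single edges inside $Z$. Let
$F$ consist of a rooted spanning tree of each of these $c$ components. By
Lemma~\ref{lem:types} and~\eqref{eq:useful}, the edges between $F$ and $Z$
have fewer than $12k+6c$ types. If $az$ has type $(q,z)$, then $a=q$ or $a$
is a common neighbour of $q$ and $z$. The pair $q,z$ is not heavy, because
$z\in Z$ and $q\notin Z$. So there are at most $26k$ edges of each type, and
\[
|X|\le (b-c)+26k(12k+6c)\le 26k(12k+6b)\le 780k^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $G$ have no $k$ edge-disjoint large thetas. Then it has no $k$
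vertex-disjoint ones, so by Theorem~\ref{thm:vertex} some set of at most
$\gamma k\log(k+1)$ vertices meets every large theta. Apply
Lemma~\ref{lem:local} to each of these vertices. The union of the resulting
edge sets is a hitting set of size at most $780\gamma k^3\log(k+1)$.
\end{proof}

\section{Discussion}\label{sec:disc}

What does Theorem~\ref{thm:long} mean for Conjecture~\ref{conj}? The
\emph{condensed wall} of size $r$ consists of disjoint paths
$z_0z_1\ldots z_r$ and $u^j_1\ldots u^j_{2r}$ for $1\le j\le r$, two further
vertices $a$ and $b$, and the edges $z_{j-1}u^j_{2i-1}$, $z_ju^j_{2i}$,
$au^j_1$ and $bu^j_{2r}$ for $1\le i,j\le r$. Steck and Ulmer~\cite{SU}
found a $13$-ladder in it for $r\ge5$. Its first six rungs are enough to
refute the conjecture, and we list them for completeness.

\begin{proposition}\label{prop:wall}
The condensed wall of size $4$ contains a $6$-ladder.
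\end{proposition}

\begin{proof}
Take the stringers $u^1_6u^1_5u^1_4z_1u^2_1u^2_2z_2$ and
$u^1_7z_0u^1_3u^1_2u^1_1au^3_1$, and the rungs $u^1_6u^1_7$, $u^1_5z_0$,
$u^1_4u^1_3$, $z_1u^1_2$, $u^2_1a$ and $z_2u^3_1$.
\end{proof}

Neither of our arguments decides the cases of $4$ and $5$~rungs. For
$r\ge4$, every layer $B_i$ of $G^*$ already contains a $5$-ladder, with
stringers $p_1z_{i-1}p_5p_6p_7$ and $p_2p_3p_4z_ip_8$, so $G^*$ has many
edge-disjoint $5$-ladders. The proof of Theorem~\ref{thm:small}, in turn,
uses that a path with many edges to one further vertex yields many
$3$-ladders. Such a graph has no two disjoint cycles, and hence no
$4$-ladder at all.

Finally, we do not know whether the bound in Lemma~\ref{lem:local} can be
made linear in $k$. This would give hitting sets of size $O(k^2\log k)$ for
the ladder with $3$~rungs, a bound that Steck and Ulmer expect to hold.

\end{document}
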